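\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Diag}{Diag}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Supercongruences of every order for\\[5pt]
alternating sums of Ap\'ery polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Let $T_n(x)=\frac1n\sum_{k=0}^{n-1}(-1)^{n-1-k}(2k+1)A_k(x)$, where $A_k(x)$ is the
$k$th Ap\'ery polynomial. Guo and Zeng evaluated $T_p(x)$ modulo $p$, and modulo $p^2$
for $x=1,-2$. We show that these evaluations are cases of one congruence between $T_{pn}$
and $T_n$, valid for all primes $p$ and all $n$, whose modulus $p^2n^2$ is best possible.
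For $p>3$ we find the next term. For odd $p$ we obtain congruences modulo $n^d$ for every
$d$ and every $p$-adic integer $x$. We also prove a conjecture of Z.-W. Sun on $3$-adic valuations.

\section{Introduction}
For $n\in\N$, the $n$th Ap\'ery polynomial \cite{Sun12} is
$$
A_n(x)=\sum_{m=0}^n\binom nm^2\binom{n+m}m^2x^m,
$$
and $A_n=A_n(1)$ is the $n$th Ap\'ery number. For $n\geqslant1$, put
$$
T_n(x)=\frac{(-1)^{n-1}}n\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k(x).
$$
Settling conjectures of Sun, Guo and Zeng \cite{GZ} showed that $T_n(x)\in\Z[x]$, that
$T_p(x)\equiv\left(\frac{1-4x}p\right)\pmod p$ for odd primes $p$ and $x\in\Z$, and that for $p>3$,
\begin{align}
T_p(1)\equiv\left(\frac p3\right),\qquad
T_p(-2)\equiv1-\frac43(2^{p-1}-1)\pmod{p^2}. \label{eq:GZ}
\end{align}
Later Pan \cite{Pan} extended the integrality to powers of $A_k(x)$, Xia and Sun \cite{XS} treated
higher odd powers of $2k+1$ at $x=1$, and Mao \cite{Mao} proved that
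\begin{align}
T_p(1)\equiv\left(\frac p3\right)+\frac{p^2}6B_{p-2}\left(\frac13\right)\pmod{p^3}
\qquad(p>3), \label{eq:Mao}
\end{align}
where $B_k(x)$ is the Bernoulli polynomial. Sun \cite[Conjecture 56]{Sun19} proposed comparing sums of
Ap\'ery numbers of lengths $pn$ and $n$, and Zhang \cite{Zhang} did this for the sums without the sign
$(-1)^k$. For the related sums $\sum_k\binom{2k}kx^k$, such comparisons are due to Sun \cite{Sun21}
and to Zhang and Pan \cite{ZP}.

Our aim is to extend the theorem of Guo and Zeng to all lengths and to all orders.
Throughout, $p$ is a prime, $\nu=\nu_p$ is the $p$-adic valuation, $n$ is a positive integer, and
congruences are taken in $\Z_p$, coefficientwise for series. Let
\begin{align}
x=\frac u{(1+u)^2},\qquad y=\frac{1-u}{1+u},\qquad F_n(u)=y\,T_n(x), \label{eq:u}
\end{align}
so that $y^2=1-4x$ and $F_n(1/u)=-F_n(u)$.

\begin{thm}\label{thm:main}
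For every prime $p$ and every $n$, we have in $\Z_p[[u]]$
\begin{align}
F_{pn}(u)\equiv F_n(u^p)\pmod{p^2n^2}. \label{eq:main}
\end{align}
For no $p$ and $n$ does this hold modulo $p^3n^2$.
\end{thm}

The error terms below involve the polynomials
$$
V_{n,j}(x)=\sum_{m=0}^n\Big(\frac mn\Big)^j\binom nm^2\binom{n+m-1}m^2x^m\in\Z[x]
\qquad(0\leqslant j\leqslant4).
$$
We write $V_n$ for the column vector with entries $V_{n,0},\dots,V_{n,3}$. For $x\in\Z_p$ we put
$\chi=\left(\frac{1-4x}p\right)$, which means $(-1)^x$ if $p=2$.

\begin{cor}\label{cor}
Let $p$ be any prime and $x\in\Z_p$.
\begin{itemize}
\item[\rm(i)] We have $T_{pn}(x)\equiv\chi T_n(x)\pmod{pn}$.
\item[\rm(ii)] We have $T_{pn}(1)\equiv\left(\frac p3\right)T_n(1)\pmod{p^2n^2}$.
\item[\rm(iii)] If $p\nmid 2x(1-4x)$ and $u,y$ are chosen to satisfy \eqref{eq:u}, then
$$
T_{pn}(x)\equiv\chi T_n(x)+\frac{n\log(u^{p-\chi})}y\big(V_{n,1}(x)-3V_{n,3}(x)\big)\pmod{p^2n^2},
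$$
where $\log$ is the $p$-adic logarithm.
\end{itemize}
\end{cor}

The case $n=1$ contains the three congruences of Guo and Zeng; for the last one take $x=u=-2$.
We shall see that in general the factor $n$ in the modulus of (i) cannot be replaced by a higher power.
Every power is reached, however, if more terms are allowed. Define
$$
T_n^{(1)}(x)=T_{pn}(x)-\chi T_n(x),\qquad T_n^{(d+1)}(x)=T_{pn}^{(d)}(x)-p^dT_n^{(d)}(x).
$$
For instance, $T_n^{(2)}=T_{p^2n}-(p+\chi)T_{pn}+p\chi T_n$.

\begin{thm}\label{thm:all}
Let $p$ be an odd prime and $x\in\Z_p$. For all $n,d\geqslant1$,
$$
T_n^{(d)}(x)\equiv0\pmod{n^d}.
$$
The modulus may be multiplied by $p^{\binom{d+1}2-\lfloor(d-1)/(p-1)\rfloor}$ if $p\nmid x(x-1)$,
and by $p^{1+\binom d2}$ if $p>3$ and $p\mid x-1$.
\end{thm}

For $p\nmid x$ this comes from an exact formula for $T_{pn}(x)-\chi T_n(x)$, stated in
Theorem~\ref{thm:exact}. Our proof does not cover $p=2$.

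We can also write down the first error term in \eqref{eq:main}.

\begin{thm}\label{thm:third}
Let $p>3$, $X=u^p/(1+u^p)^2$ and $\ell(z)=\sum_{k\geqslant1,\,p\nmid k}z^k/k^2$. Then
\begin{align*}
\frac{F_{pn}(u)-F_n(u^p)}{p^2n^2}
&\equiv\big(3\ell(u)+6\ell(-u)-\ell(u^3)\big)\big(V_{n,0}(X)-2V_{n,2}(X)\big)\\
&\qquad+2\ell(-u)V_{n,2}(X)\pmod{pn}.
\end{align*}
\end{thm}

This carries \eqref{eq:Mao} over to all lengths and to a variable argument; see the remark in
Section~5. Our last result was conjectured by Sun \cite[Conjecture 4.2]{Sun16}.

\begin{thm}\label{thm:3adic}
For every $n$,
$$
\nu_3\bigg(\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k\bigg)=3\nu_3(n)
\leqslant\nu_3\bigg(\sum_{k=0}^{n-1}(-1)^k(2k+1)^3A_k\bigg).
$$
If $3\mid n$, then the last valuation equals $3\nu_3(n)+2$.
\end{thm}

Section~2 contains the identities that we need. Theorem~\ref{thm:main} and its corollary are proved
in Section~3, and the other three theorems in Sections~4, 5 and 6. The idea of raising a modulus by a
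good choice of Frobenius lift, here $u\mapsto u^p$, goes back to Dwork; see Beukers and Vlasenko
\cite{BV}. Section~4 is modelled on Dwork's construction of Frobenius matrices, and it uses a
reduction of odd weights like those in \cite{XS,WZ}.

\section{Two preliminary results}
Put
$$
a_m(s)=\binom sm^2\binom{s+m}m^2,\quad b_m(s)=\prod_{i=1}^m\Big(1-\frac{s^2}{i^2}\Big),\quad
c_m(n)=\binom nm\binom{-n}m.
$$
Then $b_m(n)=(-1)^m\binom{n-1}m\binom{n+m}m$ is an integer, and
\begin{align}
c_m(n)=-\frac{n^2}{m^2}b_{m-1}(n)\ \ (m\geqslant1),\qquad
(m+1)^2c_{m+1}(n)=(m^2-n^2)c_m(n). \label{eq:c}
\end{align}
So $(m/n)^jc_m(n)$ is an integer for $j=0,2$, and hence for $j=1$. In particular
$V_{n,j}(x)=\sum_m(m/n)^jc_m(n)^2x^m$ has integer coefficients. From \eqref{eq:c} we also get
\begin{gather}
c_{pm}(pn)=c_m(n)\prod_{\substack{0<i<pm\\ p\nmid i}}\Big(1-\frac{p^2n^2}{i^2}\Big),\qquad
c_m(pn)\in p^2n^2\Z_p\ \text{ if }p\nmid m, \label{eq:cp}\\
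V_{pn}(x)\equiv V_n(x^p)\pmod p, \label{eq:Vp}\\
(1-x)V_{n,4}(x)=x\big(V_{n,0}(x)-2V_{n,2}(x)\big). \label{eq:V4}
\end{gather}

Let $P_n(z)=\sum_mc_m(n)z^m$ and $Q_n(z)=\sum_m\frac mnc_m(n)z^m$. For a power series in $v_1,v_2$,
put $u=v_1v_2$ and $\Diag\sum\gamma_{ij}v_1^iv_2^j=\sum\gamma_{ii}u^i$.

\begin{lem}\label{lem:diag}
We have $Q_n(z)=(-1)^nP_n(1-z)$. Moreover,
$$
F_n(u)=\Diag\big(P_n(z)P_n(w)-Q_n(z)Q_n(w)\big),
$$
where
$$
z=-\frac{v_1(1-v_2)}{(1-v_1)(1+u)},\qquad w=-\frac{v_2(1-v_1)}{(1-v_2)(1+u)}.
$$
\end{lem}
\begin{proof}
Let $L_k(z)=\sum_m\binom km\binom{k+m}m(-z)^m$ be the Legendre polynomial evaluated at $1-2z$.
Then $L_n=P_n+Q_n$ and $L_{n-1}=P_n-Q_n$, so the first claim follows from $L_k(1-z)=(-1)^kL_k(z)$.
The Christoffel--Darboux formula at the points $1-2z$ and $2w-1$ becomes
\begin{multline}
(1-z-w)\sum_{k=0}^{n-1}(-1)^k(2k+1)L_k(z)L_k(w)\\
=(-1)^{n-1}n\big(P_n(z)P_n(w)-Q_n(z)Q_n(w)\big). \label{eq:CD}
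\end{multline}
Let $\partial=v_1\frac\partial{\partial v_1}-v_2\frac\partial{\partial v_2}$, so that
$\Diag\circ\,\partial=0$. We have $zw=x$, $\partial u=0$ and
$$
1-z-w=\frac{(1-u)^2}{(1+u)(1-v_1)(1-v_2)}=y\,\frac{\partial z}z=-y\,\frac{\partial w}w.
$$
If $i\ne j$, then $(1-z-w)z^iw^j=\partial(yz^iw^j)/(i-j)$ has diagonal $0$. If $i=j$, its diagonal is
$yx^i$. Thus $(1-z-w)L_k(z)L_k(w)$ has diagonal $yA_k(x)$, and it remains to apply $\Diag$ to \eqref{eq:CD}.
\end{proof}

Write $T_n(x)=\sum_m\tau_m(n)x^m$. For $j\in\N$, let
$$
H_j(s,t)=\frac{(s+1)^{2j+1}(s+1+t)^2+s^{2j+1}(s-t)^2}{2s+1}.
$$
The numerator changes sign under $s\mapsto-1-s$. Hence $H_j$ is an integer polynomial in $s(s+1)$
and $t$. It is monic of degree $j+1$ in $s(s+1)$, and its total degree in $s,t$ is $2j+2$.

\begin{lem}\label{lem:tel}
We have
\begin{gather}
\frac1n\sum_{k=0}^{n-1}(-1)^{n-1-k}(2k+1)a_m(k)H_j(k,m)=n^{2j+2}b_m(n)^2, \label{eq:tel}\\
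m\tau_m(n)-2(2m-1)\tau_{m-1}(n)=m\Big(1-\frac{3m^2}{n^2}\Big)c_m(n)^2\qquad(m\geqslant1). \label{eq:rec}
\end{gather}
Consequently $\tau_m(n)$ is a polynomial in $n$ with $\tau_m(0)=\binom{2m}m$.
\end{lem}
\begin{proof}
The sum in \eqref{eq:tel} telescopes, because
$$
(2k+1)a_m(k)H_j(k,m)=(k+1)^{2j+3}b_m(k+1)^2+k^{2j+3}b_m(k)^2.
$$
With $Y=k(k+1)$ we have $H_0(k,m-1)=Y+m^2$ and $H_1(k,m-1)=Y^2+m(m+2)Y+m^2$, so
$$
H_1(k,m-1)-3m^2H_0(k,m-1)=(Y-m^2+m)^2-2m^3(2m-1).
$$
Since $(Y-m^2+m)^2a_{m-1}(k)=m^4a_m(k)$, the identity \eqref{eq:rec} follows from \eqref{eq:tel} and
\eqref{eq:c}. The last claim follows by induction from $\tau_0=1$.
\end{proof}

We shall use \eqref{eq:rec} in two forms. First, let $D=u\frac d{du}$. As $Dx=xy$ and $Dy=-2x$, we get
\begin{align}
DF_n=n\big(V_{n,1}(x)-3V_{n,3}(x)\big),\qquad DV_{n,j}(x)=nyV_{n,j+1}(x)\quad(j\leqslant3). \label{eq:D}
\end{align}
Second, for any function $q$ put $\nabla_xq(t)=2x(2t+1)q(t+1)-tq(t)$. Then
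\begin{align}
\sum_{m\geqslant0}\tau_m(n)x^m\nabla_xq(m)
=n\sum_{m\geqslant1}\Big(\frac{3m^3}{n^3}-\frac mn\Big)c_m(n)^2x^mq(m). \label{eq:parts}
\end{align}
Finally, let $C_m(x)=\sum_{k=0}^{m-1}\binom{2k}kx^k$. With $x=(1-y^2)/4$ we have
$\frac d{dy}(yC_m(x))=\frac m2\binom{2m}mx^{m-1}$. Integration gives the known formula
\begin{align}
C_m(x)=\frac{2m}{4^m}\binom{2m}m\sum_{k\geqslant0}\binom{m-1}k\frac{(4x-1)^k}{2k+1}
\qquad(m\geqslant1). \label{eq:C}
\end{align}

\section{Proof of Theorem \ref{thm:main}}
Let $\cO=\Z_p[[v_1,v_2]]$ and write $f^*=f(v_1^p,v_2^p)$. If $f$ is a monomial times a unit of $\cO$,
then $f^p/f^*\in1+p\cO$, and we put $\lambda(f)=\log(f^p/f^*)\in p\cO$. The map $\lambda$ turns
products into sums and vanishes on $-1$, $v_1$ and $v_2$. For a monomial $v\ne1$,
\begin{align}
\lambda(1-v)=-p\sum_{p\nmid k}\frac{v^k}k. \label{eq:lambda}
\end{align}

\begin{lem}\label{lem:first}
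For such $f$ we have $P_{pn}(f)\equiv P_n(f^*)+n\lambda(f)Q_n(f^*)\pmod{\frac12p^2n^2}$.
\end{lem}
\begin{proof}
Let $\rho=f^p/f^*$. By \eqref{eq:cp}, $P_{pn}(f)\equiv P_n(\rho f^*)\pmod{p^2n^2}$. Also
$$
\rho^m\equiv1+m\log\rho\pmod{\tfrac12p^2m^2}.
$$
This is trivial if $p=2$ and $m$ is odd, and otherwise it follows from $\rho^m=\exp(m\log\rho)$.
As $n^2$ divides $m^2c_m(n)$, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Take $z,w$ as in Lemma~\ref{lem:diag}, and apply Lemma~\ref{lem:first} to $z$ and to $1-z$. Since
$(-1)^{pn}\equiv(-1)^n\pmod{\frac12p^2n^2}$, we obtain
\begin{align*}
P_{pn}(z)&=P_n(z^*)+n\lambda(z)Q_n(z^*)+e_1,\\
Q_{pn}(z)&=Q_n(z^*)+n\lambda(1-z)P_n(z^*)+e_2,
\end{align*}
with $e_1,e_2\in\frac12p^2n^2\cO$. Exchanging $v_1$ and $v_2$ gives the corresponding formulas for $w$.
Substitute all four in Lemma~\ref{lem:diag}. A product of two correction terms lies in $p^2n^2\cO$.
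The terms with one correction come in pairs with equal diagonals, because the exchange does not alter
$\Diag$. So $e_1$ and $e_2$ drop out even when $p=2$, and
$$
F_{pn}(u)\equiv F_n(u^p)+2n\Diag\Big(\lambda\Big(\frac z{1-w}\Big)Q_n(z^*)P_n(w^*)\Big)\pmod{p^2n^2}.
$$
Now
$$
\frac z{1-w}=-\frac{v_1(1-v_2)^2}{(1-v_1)(1-v_1v_2^2)}.
$$
By \eqref{eq:lambda}, each monomial $v_1^iv_2^j$ in $\lambda(z/(1-w))$ has $i\not\equiv j\pmod p$.
Since $Q_n(z^*)P_n(w^*)$ is a series in $v_1^p,v_2^p$, the diagonal vanishes. This proves \eqref{eq:main}.

After multiplication by a power of $(1+u)(1+u^p)$, the congruence is one between polynomials, so it
may be specialized wherever this factor is a unit. By \eqref{eq:D}, the coefficient of $u$ in
$F_{pn}(u)-F_n(u^p)$ is $p^2n^2(p^2n^2-3)$. Hence the modulus is exact for $p\ne3$. For $p=3$, the
value of this difference at a primitive cube root of unity is $\pm\sqrt{-3}\,T_{3n}(1)$. This is not
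divisible by $27n^2$, by Theorem~\ref{thm:3adic}, whose proof does not use the present section. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
(i) In the variable $\beta=u/(1+u)$, the function $F_n$ is the polynomial
$\Pi_n(\beta)=(1-2\beta)T_n(\beta-\beta^2)$, and \eqref{eq:main} reads
$$
\Pi_{pn}(\beta)\equiv\Pi_n(\tilde\beta)\pmod{p^2n^2},\qquad
\tilde\beta=\frac{\beta^p}{\beta^p+(1-\beta)^p}.
$$
The denominator lies in $1+p\Z[\beta]$, so the congruence holds in the ring
$\Z_p[\beta]/(\beta^2-\beta+x)$. There $\tilde\beta\equiv\beta^p\equiv\beta_0\pmod p$, where $\beta_0$ is
$\beta$, $1-\beta$ or $\frac12$ according as $\chi$ is $1$, $-1$ or $0$. In each case
$\Pi_n(\beta_0)=\chi\Pi_n(\beta)$. By \eqref{eq:D} and $D\beta=x$, the derivative $\Pi_n'$ is divisible
by $n$. As $p^k/k!\in p\Z_p$ for $k\geqslant1$, Taylor's formula gives
$\Pi_n(\tilde\beta)\equiv\Pi_n(\beta_0)\pmod{pn}$. Thus $(1-2\beta)(T_{pn}(x)-\chi T_n(x))$ is divisible
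by $pn$, and we take its first coordinate in the basis $1,\beta$.

(ii) For $p\ne3$, let $u$ in \eqref{eq:main} be a primitive cube root of unity. Then $x=1$,
$u^p=u^{(\frac p3)}$, and $y$ is a unit. For $p=3$, use Theorem~\ref{thm:3adic}.

(iii) Here $u$, $1+u$ and $y$ are units in an unramified extension of $\Z_p$, and $u^p=u^\chi e^h$ with
$h=\log(u^{p-\chi})\equiv0\pmod p$. Hence $F_n(u^p)=\sum_k(D^kF_n)(u^\chi)h^k/k!$. By \eqref{eq:D}, the
terms with $k\geqslant2$ are divisible by $p^2n^2$, and the first two give the result. \qed

\medskip
\noindent{\it Remark.} In (iii), take $n=p^r$. Then $V_{n,1}(x)-3V_{n,3}(x)\equiv-2x\pmod p$ by
\eqref{eq:Vp}. So $\nu(T_{pn}(x)-\chi T_n(x))=r+\nu(h)$ for large $r$, unless $u$ is a root of unity.
Among the rational $x$ allowed in (iii), the congruence in (i) therefore holds modulo $p^2n^2$ for all
$n$ exactly when $x\in\{1,\frac12,\frac13\}$.

\section{Proof of Theorem \ref{thm:all}}
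In this section $p$ is odd. To serve Section~5 as well, we work over a complete discrete valuation
ring $R\supseteq\Z_p$ with maximal ideal $pR$. Let $\cA_k$ be the set of series
$\sum\gamma_{ij}s^it^j\in R[[s,t]]$ such that
$$
(p-1)\nu(\gamma_{ij})\geqslant(p-2)(i+j)+k\qquad\text{for all }i,j,
$$
and let $\cA=\cA_0$. Then $\cA_k\cA_l\subseteq\cA_{k+l}$, $ps,pt\in\cA_1$ and $p\in\cA_2$.
An element of $\cA_1$ divisible by $t$ lies in $pt\cA$, and likewise for $s$. Each $\cA_k$ is closed
under coefficientwise limits and under affine substitutions over $\Z_p$. Its elements converge on
$\Z_p^2$ and are determined by their values. Since $(p-1)\nu(k!)\leqslant k-1$ for $k\geqslant 1$, we have
$\exp(pt\cA)\subseteq1+pt\cA$. In particular $\rho^t\in1+pt\cA$ whenever $\rho\in1+pR$.

\begin{lem}\label{lem:E}
There is $E\in1+pt\cA$ such that, for $s\in\Z_p$ and $m\in\N$,
$$
E(s,m)=\prod_{0<i<pm,\ p\nmid i}\Big(1+\frac{ps}i\Big).
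$$
\end{lem}
\begin{proof}
With $\sigma_e=\sum_{a=1}^{p-1}a^{-e}$, the logarithm of the product is
$$
\sum_{e\geqslant1}(-1)^{e-1}p^e\sigma_e\sum_{l=0}^{m-1}\frac{(s+l)^e-l^e}e.
$$
Use $\frac1e\binom ek=\frac1k\binom{e-1}{k-1}$ and expand the powers of $l$ in falling factorials. The
$e$th term becomes the value at $t=m$ of an integer combination of the polynomials
$$
\frac{p^e\sigma_e}{k(j+1)}\,s^k\,t(t-1)\cdots(t-j)\qquad(k\geqslant1,\ j\geqslant0,\ k+j\leqslant e).
$$
Let $\delta=e-(p-1)\nu(k(j+1))$. Then $\delta\geqslant e-(k-1)-j\geqslant1$. The polynomial above has
degree at most $e+1$, so it lies in $\cA_1$ provided that $\delta+(p-1)\nu(\sigma_e)\geqslant p-1$.
If $p-1\mid e$, this holds because $p-1\mid\delta$. Otherwise it holds because $p\mid\sigma_e$.
The terms tend to $0$ with $e$, so their sum lies in $pt\cA$, and we take its exponential.
\end{proof}

For a unit $\xi\in R$, let $\cM_\xi$ be the module of the $R$-valued sequences
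$$
n\mapsto\sum_{j=0}^4\sum_{m\geqslant0}\Big(\frac mn\Big)^jc_m(n)^2\xi^m\phi_j(n,m)\qquad(\phi_j\in\cA).
$$
It depends only on $\xi$ modulo $p$, since $\rho^t\in\cA$. By \eqref{eq:c} and a shift of $m$, it contains
$\sum_mb_m(n)^2\xi^m\phi(n,m)$ for each $\phi\in\cA$.

\begin{lem}\label{lem:frob}
Let $x,\xi\in R$ be units with $\xi\equiv x^p\pmod p$. Then, as sequences in $n$,
\begin{align}
V_{pn,j}(x)-V_{n,j}(\xi)&\in pn\cM_\xi\qquad(j\leqslant3), \label{eq:frobV}\\
T_{pn}(x)-\kappa_0T_n(\xi)&\in pn\cM_\xi \label{eq:frobT}
\end{align}
for some $\kappa_0\in R$. If $p\mid1-4x$, we may take $\kappa_0=0$.
\end{lem}
\begin{proof}
Put $\mathcal E(s,t)=E(s,t)^2E(-s,t)^2(x^p/\xi)^t\in1+pt\cA$. Then
\begin{align}
b_{pm}(ps)^2x^{pm}=b_m(s)^2\xi^m\mathcal E(s,m). \label{eq:bE}
\end{align}
By \eqref{eq:cp}, the term of index $pm$ in $V_{pn,j}(x)$ is $(m/n)^jc_m(n)^2\xi^m\mathcal E(n,m)$.
Since $pm=pn\cdot m/n$, these terms add up to $V_{n,j}(\xi)$ plus an element of $pn\cM_\xi$. The term of
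index $M=pm+l$, with $0<l<p$, is
$$
(pn/M)^{4-j}b_{M-1}(pn)^2x^M=pn\,b_m(n)^2\xi^m\mathcal E(n,m)\,r_l(pn,pm)
$$
for some $r_l\in R[[s,t]]$. This proves \eqref{eq:frobV}.

For \eqref{eq:frobT} we start from the relations
\begin{gather*}
a_M(S)=\frac{S^2b_M(S)^2}{(S-M)^2},\qquad \frac{a_M(S)}{a_M(S-1)}=\frac{(S+M)^2}{(S-M)^2},\\
\frac{a_M(S)}{a_{M-1}(S)}=\frac{(S+M)^2(S+1-M)^2}{M^4}.
\end{gather*}
The first, with \eqref{eq:bE}, gives $a_{pm}(ps)x^{pm}=a_m(s)\xi^m\mathcal E(s,m)$. For
$0\leqslant i,l<p$, the other two take us from $a_{pm}(ps)$ to $a_{pm}(ps+i)$ and then to
$a_{pm+l}(ps+i)$, with only units as denominators. Therefore
\begin{align}
\sum_{i,l=0}^{p-1}(-1)^i(2ps+2i+1)a_{pm+l}(ps+i)x^{pm+l}=a_m(s)\xi^m\phi(s,m), \label{eq:block}
\end{align}
where $\phi=\mathcal E(s,t)r(ps,pt)$ and $r\in R[[s,t]]$.

We have $a_M(-1-S)=a_M(S)$. Replacing $i$ by $p-1-i$ in \eqref{eq:block} thus shows that
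$\phi(-1-s,t)=-\phi(s,t)$. In particular $r(0,0)=\phi(0,0)\equiv\phi(-\frac12,0)=0\pmod p$.
So $r(ps,pt)\in\cA_1$, and modulo $\cA_2$ the series $\phi$ is an $R$-linear form in $ps,pt$.
Expanding $\phi$ in powers of $2s+1$ and $t$, we find that $\phi=p(2s+1)\psi$, where $\psi\in R+\cA_1$
is even in $2s+1$.

By successive division, each monomial $(2s+1)^{2i}t^k$ is a combination of $1,H_0,H_1,\dots$ with
coefficients in $\Z[t]$, in which every summand has total degree at most $2i+k$. Applying this to
each term of $\psi$ gives
$$
\psi=\kappa(t)+\sum_{j\geqslant0}q_j(t)H_j(s,t),
$$
where $\kappa\in R+pt\cA$ and $K(s,t):=\sum_jq_j(t)s^{2j+2}\in ps\cA$. Now multiply \eqref{eq:block} by
$(-1)^{n-1-s}/(pn)$ and sum over $0\leqslant s<n$. By \eqref{eq:tel},
\begin{align}
\sum_{l=0}^{p-1}\tau_{pm+l}(pn)x^{pm+l}=\xi^m\big(\kappa(m)\tau_m(n)+K(n,m)b_m(n)^2\big). \label{eq:block2}
\end{align}
If we sum this over $m$ and use \eqref{eq:parts}, we see that \eqref{eq:frobT} will follow once we have
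\begin{align}
\kappa=\kappa_0+p\nabla_\xi q\qquad\text{for some }q(t)\in\cA. \label{eq:kappa}
\end{align}

Suppose that $p\nmid1-4x$. Then $\nabla_\xi t^j$ has degree $j+1$, and its leading coefficient $4\xi-1$ is a
unit. So for $j\geqslant1$, the power $t^j$ is a constant plus the image under $\nabla_\xi$ of a polynomial of
degree $j-1$ over $R$. As $\kappa\in R+pt\cA$, this gives \eqref{eq:kappa}.

Suppose that $p\mid1-4x$. By continuity \eqref{eq:block2} also holds at $n=0$, where it says that
$\kappa(m)\binom{2m}m\xi^m=C_{pm+p}(x)-C_{pm}(x)$. Since $\binom{2pm}{pm}=\binom{2m}mE(m,m)$,
formula \eqref{eq:C} gives $C_{pm}(x)=pm\binom{2m}m\xi^mq(m)$, with
$$
q(t)=2E(t,t)(4^p\xi)^{-t}\sum_{k\geqslant0}\binom{pt-1}k\frac{(4x-1)^k}{2k+1}.
$$
Here $q\in\cA$, because $k-\nu(k!\,(2k+1))$ is nonnegative and tends to infinity. Hence
$\kappa=p\nabla_\xi q$, as required.
\end{proof}

\begin{lem}\label{lem:red}
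Let $(Z_n)\in\cM_\xi$. In each of the following cases there is a row $G(s)$ of four series in $R[[s]]$
such that $Z_n=G(n)V_n(\xi)$.
\begin{itemize}
\item[\rm(a)] If $p\nmid1-\xi$, this holds for all $n$, with entries in $\cA$.
\item[\rm(b)] If $R=\Z_p$, $\xi=1$ and $p>3$, this holds for all $n$, with entries convergent on $\Z_p$.
\item[\rm(c)] If $R=\Z_3$ and $\xi=1$, this holds for all $n$ divisible by $3$.
\end{itemize}
\end{lem}
\begin{proof}
Write $[j,e]=\sum_m(m/n)^jm^ec_m(n)^2\xi^m$. Then $[j,0]=V_{n,j}(\xi)$ and $[j,e+1]=n[j+1,e]$.
By \eqref{eq:c},
\begin{align}
[4,e]=\xi\sum_{i=0}^e\binom ei\big([4,i]-2[2,i]+[0,i]\big). \label{eq:red}
\end{align}
A monomial $\gamma s^it^e$ of $\phi_j$ contributes $\gamma n^i[j,e]$ to $Z_n$.

In case (a) we can solve \eqref{eq:red} for $[4,e]$. By induction on $e$, every $[j,e]$ with $j\leqslant4$ is a
combination of the entries of $V_n(\xi)$ whose coefficients lie in $R[n]$ and have degree at most $e$.
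Summing over the monomials proves (a).

Let $\xi=1$. Then \eqref{eq:red}, with $e+1$ for $e$, expresses $(e+1)[4,e]$ as an integer combination of
$n[1,e]$, $n[3,e]$, the $[0,i]$ and $[2,i]$ with $i\leqslant e$, and the $[4,i]$ with $i<e$. By induction,
$e!\,[j,e]$ for $j\leqslant3$ and $(e+1)!\,[4,e]$ are combinations of the entries of $V_n(1)$ over $\Z[n]$.
Moreover
$$
\nu\Big(\frac\gamma{(e+1)!}\Big)\geqslant\frac{(p-2)i+(p-3)e}{p-1}.
$$
For $p>3$ this bound tends to infinity, which proves (b). For $p=3$ it shows that the rows attached to the
truncations of the $\phi_j$ lie in $\Z_3[s]^4$. By compactness, a subsequence of these rows converges
coefficientwise. Evaluation at $n\in3\Z$ commutes with this limit, which proves (c).
\end{proof}

\begin{thm}\label{thm:exact}
Let $p$ be odd and $x\in\Z_p^\times$. Put $\xi=1$ if $p\mid x-1$, and $\xi=x$ otherwise. There are a row
$G(s)$ and a $4\times4$ matrix $\Gamma(s)$ over $\Z_p[[s]]$, depending only on $p$ and $x$, such that
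$$
T_{pn}(x)=\chi T_n(x)+pn\,G(n)V_n(\xi),\qquad V_{pn}(\xi)=\big(I+pn\,\Gamma(n)\big)V_n(\xi).
$$
The series converge and the identities hold for all $n$, except that we require $3\mid n$ if $(p,\xi)=(3,1)$.
If $\xi\ne1$, all entries lie in $\cA$.
\end{thm}
\begin{proof}
Take $R=\Z_p$. Apply \eqref{eq:frobT} to the pair $(x,x)$ and \eqref{eq:frobV} to the pair $(\xi,\xi)$.
Since $\cM_x=\cM_\xi$, Lemma~\ref{lem:red} gives both identities with $\kappa_0$ in place of $\chi$.
If $\chi=0$, then $\kappa_0=0$. Otherwise Corollary~\ref{cor}(i) shows that $T_{p^r}(x)$ is a unit and that
$(\kappa_0-\chi)T_{p^r}(x)\equiv0\pmod{p^{r+1}}$ for every $r$. Hence $\kappa_0=\chi$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:all}.}
First let $p\nmid x$. In the notation of Theorem~\ref{thm:exact}, put $G_1=G$ and
$$
G_{d+1}(s)=p^{1-d}G_d(ps)\big(I+ps\,\Gamma(s)\big)-G_d(s).
$$
By induction on $d$, the entries of $G_d$ lie in $s^{d-1}\Z_p[[s]]$, they lie in $\cA$ if $\xi\ne1$, and
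$$
T_n^{(d)}(x)=p^{1+\binom d2}\,n\,G_d(n)V_n(\xi)
$$
for the $n$ allowed in that theorem. So $T_n^{(d)}(x)$ is divisible by $p^{1+\binom d2}n^d$. If $\xi\ne1$,
every coefficient of $G_d$ has valuation at least
$\lceil\frac{(p-2)(d-1)}{p-1}\rceil=d-1-\lfloor\frac{d-1}{p-1}\rfloor$, which gives the stronger modulus.
The excluded $n$ are $3$-adic units, and for them there is nothing to prove.

Now let $p\mid x$, so that $\chi=1$. By \cite[Theorem 2.1]{GZ},
$$
\tau_m(n)=\binom{2m}m\sum_{k=0}^m(-1)^{m+k}\binom mk\binom{m+k}kb_{m+k}(n).
$$
The coefficients of the polynomial $b_j(ps)$ have valuation at least
$-2\sum_{e\geqslant2}\lfloor j/p^e\rfloor\geqslant-j/3$. Hence those of $\tau_m(ps)x^m$ have valuation at
least $m/3$, and $T_{pn}(x)=1+\sum_{k\geqslant0}f_kn^k$, where $f_k\in p\Z_p$ and $f_k\to0$. It follows that
$$
T_{pn}^{(d)}(x)=\sum_{k\geqslant d}f_kn^k\prod_{j=0}^{d-1}(p^k-p^j)\equiv0\pmod{p^{1+\binom d2}n^d}.
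$$
As $1+\binom d2\geqslant d$, this settles the indices divisible by $p$. The others are trivial. \qed

\section{Proof of Theorem \ref{thm:third}}
Let $R$ be the $p$-adic completion of the localization of $\Z_p[u]$ at $(p)$. The operator $D$ and the
involution $u\mapsto1/u$ act on $R$. Call an element odd if the involution changes its sign. Expansion at
$u=0$ embeds $R$ isometrically in the $p$-adic completion of $\Z_p((u))$, so the kernel of $D^2$ on $R$ is
$\Z_p$. If $q$ is a power of $p$, then
\begin{align}
\ell(z)\equiv\frac1{1-z^q}\sum_{0<k<q,\ p\nmid k}\frac{z^k}{k^2}\pmod q, \label{eq:ell}
\end{align}
a standard fact about $p$-adic polylogarithms (see \cite{Coleman}). So $\ell(u)$, $\ell(-u)$ and
$\ell(u^3)$ lie in $R$, and replacing $k$ by $q-k$ shows that they are odd.

\begin{lem}\label{lem:indep}
Let $p>3$ and let $g\in R^4$ be a row with $gV_n(X)\in nR$ for all $n$. Then $g=0$.
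\end{lem}
\begin{proof}
Otherwise, rescale $g$ so that its reduction $\bar g$ modulo $p$ is a nonzero row of polynomials.
For large $r$ we still have $gV_{p^ra}(X)\equiv0\pmod p$ for all $a\geqslant1$. With $q=p^{r+1}$,
\eqref{eq:Vp} gives
$$
V_{p^ra}(X)\equiv(1,0,0,0)^{\sf T}+(a^4,a^3,a^2,a)^{\sf T}u^q\pmod{p,\,u^{2q}}.
$$
Take $q>\deg\bar g$. Then $\bar g$ annihilates $(1,0,0,0)^{\sf T}$ and $(a^4,a^3,a^2,a)^{\sf T}$ for
$a=1,2,3$. These four vectors are independent modulo $p$, a contradiction.
\end{proof}

Apply Lemmas~\ref{lem:frob} and~\ref{lem:red}(a) with $x=u/(1+u)^2$ and $\xi=X$. Since $T_n(X)$ is a unit of
$R$, comparison of \eqref{eq:frobT} with \eqref{eq:main} for $n=p^r$, $r\to\infty$, gives
$y\kappa_0=(1-u^p)/(1+u^p)$. For $p>3$, the coefficients of degree at least $2$ of a series in $\cA$ are
divisible by $p^2$. Hence there are rows $g_1,g_2\in R^4$, independent of $n$, with
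\begin{align}
F_{pn}(u)-F_n(u^p)\equiv(ng_1+n^2g_2)V_n(X)\pmod{p^3n^3}. \label{eq:g}
\end{align}
By \eqref{eq:main} and Lemma~\ref{lem:indep}, $g_1=0$. The left-hand side of \eqref{eq:g} is odd and $X$ is
invariant, so the same lemma shows that $g_2$ is odd.

By \eqref{eq:D} and \eqref{eq:V4}, we have $D^2F_n=n^2e(u)V_n(x)$, where
$$
e(u)=y\,(0,0,1,0)-\frac{3xy}{1-x}\,(1,0,-2,0).
$$
Also $V_{pn}(x)\equiv V_n(X)$ and $DV_n(X)\equiv0\pmod n$, by \eqref{eq:frobV} and \eqref{eq:D}.
Applying $D^2$ to \eqref{eq:g} and using Lemma~\ref{lem:indep} again, we get $D^2g_2=p^2(e(u)-e(u^p))$. Now
$$
y=1+2\sum_{k\geqslant1}(-u)^k,\qquad
\frac{xy}{1-x}=\sum_{k\geqslant1}\big(3u^{3k}-u^k-2(-u)^k\big).
$$
Therefore $D^2$ annihilates
$$
g_2-2p^2\ell(-u)\,(0,0,1,0)-p^2\big(3\ell(u)+6\ell(-u)-\ell(u^3)\big)(1,0,-2,0).
$$
This row is constant and odd, so it is zero. The theorem now follows from \eqref{eq:g}. \qed

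\medskip
\noindent{\it Remark.} Let $\mathcal L(z)=\sum_{k=1}^{p-1}z^k/k^2$. By \eqref{eq:ell} with $q=p$, the theorem gives a
congruence modulo $p^3n^2$ between rational functions, which can be specialized. For $n=1$ and $u=-2$ we
obtain a refinement of \eqref{eq:GZ}:
$$
T_p(-2)\equiv\frac{2^p+1}{3(2^p-1)}
+p^2\Big(\frac{14}3\mathcal L(2)-\mathcal L(-2)+\frac19\mathcal L(-8)\Big)\pmod{p^3}.
$$
To reach $x=1$, note that $V_{n,0}(X)-2V_{n,2}(X)=u^{-p}(1+u^p+u^{2p})V_{n,4}(X)$ by \eqref{eq:V4}, and that
$(1+u^p+u^{2p})\ell(u^3)\equiv\mathcal L(u^3)/(1-u^p)$ and $\mathcal L(1)\equiv0\pmod p$. So only the last
term of the theorem survives at a primitive cube root of unity. Reading off its constant factor from
\eqref{eq:Mao}, and using \eqref{eq:V2} below, we get
$$
T_{pn}(1)\equiv\left(\frac p3\right)T_n(1)
+\frac{p^2n^2}{36}(A_n+A_{n-1})B_{p-2}\left(\frac13\right)\pmod{p^3n^2}.
$$

\section{Proof of Theorem \ref{thm:3adic}}
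Here $p=3$, and we abbreviate $b_m(n)$, $c_m(n)$ and $V_{n,j}(1)$ to $b_m$, $c_m$ and $V_{n,j}$. For
$m\geqslant1$ put
$$
\varrho_m=b_{m-1}^2-b_m^2=(2m^2/n^2-1)c_m^2.
$$
Since $\sum_{m\geqslant1}\varrho_m=1$, we have $V_{n,0}=2V_{n,2}$, and so
\begin{align}
A_n+A_{n-1}=\sum_m\big((1+m/n)^2+(1-m/n)^2\big)c_m^2=6V_{n,2}. \label{eq:V2}
\end{align}

We claim that $3\nmid V_{n,2}$. By \eqref{eq:Vp} we may assume that $3\nmid n$. Then Lucas' theorem gives
$$
V_{n,2}=V_{n,0}-V_{n,2}\equiv\sum_mc_{3m}^2\equiv A_{\lfloor n/3\rfloor}\pmod3,
$$
and the claim follows from Gessel's congruence $A_k\equiv(-1)^k\pmod3$ \cite{Gessel}.

Let $f(m)=C_m(1)\big/\big(m^2\binom{2m}m\big)$. For $q(m)=mf(m)$ we have $\nabla_1q=1$, so
\eqref{eq:parts} yields
\begin{align}
\frac{T_n(1)}{n^2}=\sum_{m\geqslant1}\Big(3b_{m-1}^2-\frac{m^2}{n^2}c_m^2\Big)f(m). \label{eq:Tf}
\end{align}
Strauss, Shallit and Zagier \cite{SSZ} proved that $f(m)\equiv-1\pmod3$. We follow their method to find $f$
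modulo $81$. In $\mathbb Q_3$ we have $\sum_{k\geqslant0}(-3)^k/(2k+1)=0$, because $2\sqrt{-3}$ times this
sum is the logarithm of the root of unity $(1+\sqrt{-3})/(1-\sqrt{-3})$. Subtract it from the sum in
\eqref{eq:C} and use $\binom{m-1}k=\sum_{i=0}^k(-1)^{k-i}\binom mi$. This gives
$$
f(m)=\frac2{4^m}\sum_{k\geqslant1}\frac{3^k}{2k+1}\sum_{i=1}^k\frac{(-1)^{k-i}}i\binom{m-1}{i-1}.
$$
Modulo $81$, the terms with $k\geqslant5$ vanish, the other four add up to $52+66m-6m^2+51m^3$, and
$4^{-m}\equiv1+33m-9m^2+36m^3$. Multiplying out and using $27m^3\equiv27m$, we find
\begin{align}
f(m)\equiv23+33m^2+21m^3-36m^4\pmod{81}. \label{eq:f}
\end{align}
In particular, \eqref{eq:Tf} shows that $T_n(1)/n^2\equiv V_{n,2}\not\equiv0\pmod3$. This is the first
equality of the theorem.

Put $W_k=k^3(A_k+A_{k-1})$, with $W_0=0$. Ap\'ery's recurrence
$(k+1)^3A_{k+1}+k^3A_{k-1}=(2k+1)(17k^2+17k+5)A_k$ can be written as
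$W_{k+1}+W_k=\frac32\big(3(2k+1)^3+2k+1\big)A_k$. Summing with alternating signs and using \eqref{eq:V2},
we obtain
\begin{align}
3\sum_{k=0}^{n-1}(-1)^k(2k+1)^3A_k=(-1)^{n-1}n^3\Big(4V_{n,2}-\frac{T_n(1)}{n^2}\Big). \label{eq:cube}
\end{align}
The last factor is divisible by $3$, which proves the inequality.

Finally, let $3\mid n$ and put
$$
\mu_e=\sum_{m\geqslant1}b_{m-1}^2m^e=\sum_{m\geqslant1}\varrho_m(1^e+\dots+m^e).
$$
As $n\mid m\varrho_m$ and $n^2\mid m^2\varrho_m$, both $\mu_0$ and $\mu_1$ are divisible by $3$.
By \eqref{eq:f} we have $3f(m)\equiv-12-9m^2-18m^3\pmod{81}$, so \eqref{eq:Tf} gives
$$
\frac{T_n(1)}{n^2}\equiv-23V_{n,2}-n^2(33\mu_0+21\mu_1-36\mu_2)-(12\mu_0+9\mu_2+18\mu_3)\pmod{81}.
$$
The middle term is divisible by $81$. So is the last, since
\begin{align*}
12\mu_0+9\mu_2+18\mu_3&=\sum_m\varrho_m\Big(\frac{27}2m+9m^2+12m^3+\frac92m^4\Big)\\
&\equiv12\sum_m\varrho_mm^3=12(2n^2\mu_1-n^3V_{n,3})\equiv0\pmod{81}.
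\end{align*}
Thus the last factor in \eqref{eq:cube} is congruent to $27V_{n,2}$ modulo $81$. Its valuation is therefore
$3$, and the sum in \eqref{eq:cube} has valuation $3\nu_3(n)+2$. \qed

\end{document}
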